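\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{Riemannian Metrics with the Same Weyl Tensor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal metrics have the same Weyl tensor of type $(1,3)$. For Riemannian metrics the converse is known to hold in dimension four, away from the zeros of the tensor, and to fail in higher dimensions. We determine exactly how it fails. In every dimension $n\ge4$, the Weyl tensor determines the conformal class unless some open set is conformal to a product of two Einstein manifolds. On an open dense set we classify all pairs of metrics with the same Weyl tensor, with no assumption on its nullity. The proof includes a Reduction Theorem of de Rham type for the Weyl tensor. As an application, the conformal class of a compact Einstein metric is determined by its Weyl tensor, unless the metric has constant curvature or is Ricci-flat and locally reducible.
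\end{abstract}

\section{Introduction}

A basic question about any curvature tensor is how much of the underlying structure can be recovered from it. For a conformal structure the relevant tensor is the Weyl tensor $W$, always taken here to be of type $(1,3)$. Weyl \cite{We} proved that conformal metrics have the same $W$. This paper is about the converse: if two Riemannian metrics on a manifold have the same Weyl tensor, how are they related? All metrics are smooth and positive definite, and $n\ge4$.

The corresponding questions in Riemannian geometry have a long history. Kulkarni \cite{Ku} showed that a diffeomorphism preserving sectional curvature is an isometry if $n\ge4$ and the non-isotropic points are dense. Teleman \cite{Te}, Nomizu and Yano \cite{NY} and Kowalski \cite{Ko} studied the recovery of a metric from its curvature tensor of type $(1,3)$, under nondegeneracy assumptions or with the help of covariant derivatives.

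In conformal geometry, the Weyl--Schouten theorem treats the case $W=0$, and Nikolayevsky \cite{Ni} extended it to Weyl tensors modelled pointwise on certain symmetric spaces. The converse of Weyl's theorem was taken up by Hall, who proved the following.

\begin{Theorem}[\cite{H1,H2}]\label{hall}
Two Riemannian metrics on a four-manifold with the same nowhere vanishing Weyl tensor are conformal.
\end{Theorem}

Hall also solved the four-dimensional problem in the other signatures, and showed by examples that Theorem~\ref{hall} is false for $n\ge5$. To our knowledge the exceptions have not been determined in any of these dimensions.

\begin{Definition}
A metric $g$ on $M^n$ is \emph{Weyl rigid} if every metric on $M$ with the same Weyl tensor is conformal to $g$. Otherwise it is \emph{Weyl deformable}.
\end{Definition}

Our first result is a rigidity theorem. In it, a curve counts as an Einstein manifold.

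\begin{Theorem}\label{main1}
If no open subset of $(M^n,g)$ is conformal to a Riemannian product of two Einstein manifolds of positive dimension, then $g$ is Weyl rigid.
\end{Theorem}

To describe the exceptions, let $(M_i,g_i)$, $1\le i\le r$, be Einstein manifolds of dimensions $n_i\ge4$ with $\mathrm{Ric}_i=(n_i-1)\epsilon_ig_i$ and $\epsilon_i\in\{1,0,-1\}$. Let $v_1,\dots,v_r$ be nonzero vectors in the Lorentz space $\R^{l+1,1}$, $l\ge0$, with $\ip{v_i}{v_j}=\epsilon_i\delta_{ij}$. Let $\Sigma\subset S^l$ be the set of null lines $\R y$ with $\ip{v_i}{y}\ne0$ for all $i$. Then
\begin{equation}\label{model}
\ip{dy}{dy}+\sum_{i=1}^r\ip{v_i}{y}^2g_i
\end{equation}
defines a conformal structure on $\Sigma\times M_1\times\dots\times M_r$, which we call a \emph{model}. We allow $r=0$. A model is \emph{exceptional} if $l\ge1$, or if $r\ge2$ and all $\epsilon_i$ vanish.

A \emph{fibred map} of a model is a locally defined smooth map
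\[
\Phi(y,x_1,\dots,x_r)=\big(\varphi(y),\varphi_1(y,x_1),\dots,\varphi_r(y,x_r)\big)
\]
with three properties: $\varphi$ is a local diffeomorphism of $\Sigma$; each $\varphi_i(y,\cdot)$ is a local homothety of $M_i$; and the derivative of $\varphi_i$ with respect to $y$ takes values in the nullity of the Weyl tensor of $M_i$.

The main result is the following classification.

\begin{Theorem}\label{main2}
Let $g$ and $\bar g$ be metrics on $M^n$ with the same Weyl tensor. Near every point of an open dense subset, one of the following holds.

$(1)$ $\bar g$ is conformal to $g$.

$(2)$ $g$ is conformal to an open part of an exceptional model, and $\bar g$ is conformal to
\begin{equation}\label{partner}
\Phi^*\Big(\ip{dy}{dy}+\sum_{i=1}^r t_i\ip{v_i}{y}^2g_i\Big),
\end{equation}
where $\Phi$ is a fibred map and the $t_i$ are positive constants, with $t_i=1$ if $\epsilon_i\ne0$.

Conversely, \eqref{model} and \eqref{partner} always have the same Weyl tensor, and every point of an exceptional model has a Weyl deformable neighbourhood.
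\end{Theorem}

\begin{Remark}
For $n=4$ the only exceptional model is the sphere, which gives Theorem~\ref{hall}. For $5\le n\le7$ we have $r\le1$. The exceptional metrics with $W\ne0$ are then conformal to the product of $M_1$ with a line or with a space of constant curvature $-\epsilon_1$.
\end{Remark}

For compact Einstein manifolds the local exceptions almost disappear.

\begin{Theorem}\label{main3}
A compact connected Einstein manifold is Weyl rigid, unless it has constant curvature or is Ricci-flat and locally reducible.
\end{Theorem}

\begin{Remark}
If the operators $W(a,b)$ act irreducibly on the tangent space, rigidity is just Schur's lemma. The difficulty lies in the nullity of $W$, on which the two metrics are not related by any algebraic condition. We show that the distribution generated by the Lie brackets of an irreducible block of $W$ either splits off conformally (Theorem~\ref{reduction}), or the metric is rigid (Sections 7 and 8).

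The Weyl nullity of conformally Einstein metrics was studied by Alt \cite{Al}. Bracket generation of the complement of a curvature nullity was studied, for complete manifolds, by Gorodski and Guimar\~aes \cite{GG}. The last part of the proof of Theorem~\ref{reduction} uses two known devices. Parallel subbundles of the tractor bundle produce Einstein factors, as in the work of Armstrong \cite{Ar} and Leitner \cite{Le}. The three possible signatures of such a subbundle give three kinds of warping, as in the reduction theorem of Li, Ma and Wang \cite{LMW} for hypersurfaces. What is new is that these subbundles can be obtained from the Weyl tensor alone.
\end{Remark}

Section 2 fixes notation, and Section 3 treats the examples. Section 4 derives the structure equations of an irreducible block of $W$, and Section 5 proves the Reduction Theorem. Section 6 compares two metrics whose common Weyl tensor has a single block. The cases of nullity at least two and of nullity one are settled in Sections 7 and 8. The three theorems are proved in Section 9.

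\section{Conformal invariants of a Riemannian metric}

We put $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$, and identify bivectors with skew endomorphisms by $(a\wedge b)c=\ip bca-\ip acb$. For an endomorphism $B$ let $\hat B(a\wedge b)=Ba\wedge b+a\wedge Bb$. Then $R=W+\hat P$, where $P$ is the Schouten tensor. We write $W(a,b,c,d)=\ip{W(a,b)d}{c}$, and $W_{ijkl}$ for its components in an orthonormal frame.

Let $\Theta(a,b)=(\nabla_aP)b-(\nabla_bP)a$ be the Cotton tensor. With $\cyc$ denoting a cyclic sum,
\begin{gather}
\cyc\big\{(\nabla_aW)(b,c)+\Theta(a,b)\wedge c\big\}=0,\label{bianchi}\\
\cyc\ip{\Theta(a,b)}c=0,\qquad \cyc(\nabla_a\Theta)(b,c)=\cyc\, W(a,b)Pc.\label{cotton}
\end{gather}

The tractor bundle \cite{BEG} is $E=\R y\oplus TM\oplus\R z$. It has the Lorentzian metric extending $g$ for which $y,z$ are null, orthogonal to $TM$, and $\ip yz=1$. Its metric connection is
\[
\tn_ay=a,\qquad \tn_ab=\nabla_ab-\ip{Pa}by-\ip abz,\qquad \tn_az=Pa.
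\]
The curvature $\Omega$ of $\tn$ satisfies
\begin{equation}\label{omega}
\Omega(a,b)y=0,\quad \Omega(a,b)c=W(a,b)c-\ip{\Theta(a,b)}cy,\quad\Omega(a,b)z=\Theta(a,b).
\end{equation}

The \emph{nullity} $V_0$ is the common kernel of the operators $W(a,b)$. Its orthogonal complement is an orthogonal sum of irreducible invariant subspaces $V_1,\dots,V_r$, which we call the \emph{blocks}.

\begin{Lemma}\label{blocks}
We have $W(a,b)c=\sum_{i\ge1}W(a_i,b_i)c_i$, where $a_i$ is the $V_i$-component of $a$. Each block has dimension at least four. The blocks are unique, and locally form smooth distributions on an open dense set. If $\bar g$ has the same Weyl tensor, then $V_0,\dots,V_r$ are $\bar g$-orthogonal and $\bar g$ is proportional to $g$ on each block.
\end{Lemma}

\begin{proof}
The formula follows from pair symmetry and the first Bianchi identity. So $W$ restricts to a nonzero algebraic Weyl tensor on each block, which forces dimension at least four. The formula also shows that the blocks are pairwise inequivalent modules. Hence they are unique, and a symmetric endomorphism commuting with all $W(a,b)$ preserves $V_0$ and is scalar on each block. This applies to $g^{-1}\bar g$. On an open dense set, the symmetric endomorphisms of $V_0^\perp$ commuting with all $W(a,b)$ form a smooth bundle. The blocks are the eigenbundles of a suitable local section of it.
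\end{proof}

Until Section 9 the arguments are local. We pass without comment to open dense subsets on which the ranks and multiplicities that occur are locally constant.

\section{Examples of Weyl deformable metrics}

Multiply warped products with Einstein fibres are a familiar source of metrics with special Weyl tensor; see for instance \cite{Ho}. For the models the computation is short.

\begin{Proposition}\label{modelweyl}
The Weyl tensor of \eqref{model} is the direct sum of the Weyl tensors $W_i$ of the $g_i$ and the zero tensor on $\Sigma$.
\end{Proposition}

\begin{proof}
Normalize $y$ so that $g_0=\ip{dy}{dy}$ is flat. Then $\ip yz=1$ for a constant null vector $z$. Put $f_i=\ip{v_i}y$ and $\rho_i=\ip{v_i}z$. We have
\[
\mathrm{Hess}\,f_i=-\rho_ig_0,\qquad \ip{\nabla f_i}{\nabla f_j}+\rho_if_j+\rho_jf_i=\epsilon_i\delta_{ij}.
\]
Let $a$ be tangent to $\Sigma$, let $X_i,Y_i$ be tangent to $M_i$, and let $j\neq i$. The curvature of the warped product vanishes on $\Lambda^2T\Sigma$, and
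\begin{gather*}
R(a,X_i)=\frac{\rho_i}{f_i}\,a\wedge X_i,\qquad
R(X_i,X_j)=-\frac{\ip{\nabla f_i}{\nabla f_j}}{f_if_j}\,X_i\wedge X_j,\\
R(X_i,Y_i)=W_i(X_i,Y_i)+\frac{\epsilon_i-|\nabla f_i|^2}{f_i^2}\,X_i\wedge Y_i.
\end{gather*}
Thus $R=\sum W_i+\hat P$, where $P=0$ on $T\Sigma$ and $P=\rho_i/f_i$ on $TM_i$.
\end{proof}

\begin{Proposition}\label{converse}
The metrics \eqref{model} and \eqref{partner} have the same Weyl tensor. Every point of an exceptional model has a Weyl deformable neighbourhood.
\end{Proposition}

\begin{proof}
The constants $t_i$ only rescale the null vectors among the $v_i$, so they do not change the Weyl tensor. The differential of a fibred map sends $T\Sigma$ into the nullity, and sends each $TM_i$ to itself preserving $W_i$. So it preserves $\sum W_i$.

Suppose $l\ge1$, and take $t_i=1$ and $\varphi_i(y,x)=x$. If $r=0$, choose $\varphi$ not conformal. If $r\ge1$, choose $\varphi$ not to be an isometry of $\ip{dy}{dy}/\ip{v_1}y^2$. If $l=0$, take $\Phi=\mathrm{id}$ and $t_1\ne t_2$. In each case the two metrics are not conformal.
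\end{proof}

\begin{Example}
The dependence of $\varphi_i$ on $y$ does occur. The Reeb field of a Sasaki--Einstein manifold $(M_1,g_1)$, with contact form $\eta$, lies in the nullity of $W_1$. Hence all the metrics
\[
dt^2+g_1-\eta^2+(\eta+f(t)\,dt)^2
\]
on $\R\times M_1$ have the same Weyl tensor.
\end{Example}

\section{Structure equations of a block}

Let $V$ be a block of rank $m\ge4$, and let $U=V^\perp$ have rank $k\ge1$. From now on
\[
X,Y,Z\in V,\qquad S,T\in U,
\]
and $e_i$, $T_s$ are orthonormal frames of $V$, $U$. Let $\nabla^V,\nabla^U$ be the induced connections, and let $P_V$ be the compression of $P$ to $V$. Define
\[
C_TX=(\nabla_XT)_V,\qquad C_T=\sigma_T+A_T,
\]
with $\sigma_T$ symmetric and $A_T$ skew. Then $\ip{[X,Y]}T=-2\ip{A_TX}Y$. For $C\in\mathrm{End}\,V$ put
\[
W^\circ(C)(Y,Z)=\sum_iW(Ce_i,Y,e_i,Z).
\]
Finally let $\Theta_TX=\Theta(T,X)_V$. We call $V$ \emph{tame} if $\Theta_T=0$ for all $T$.

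\begin{Lemma}\label{structure}
The distribution $U$ is integrable, and there is a section $\alpha$ of $V$ such that
\begin{gather}
(\nabla_TS)_V=\ip ST\alpha,\qquad\Theta(X,Y)_V=W(X,Y)\alpha,\label{s1}\\
\Theta(T,X)_U=0,\quad\Theta(S,T)_V=0,\quad\ip{\Theta(X,Y)}T=\ip{\Theta_TY}X-\ip{\Theta_TX}Y,\label{s2}\\
(\nabla^V_TW)(X,Y)+W(C_TX,Y)+W(X,C_TY)+\hat\Theta_T(X\wedge Y)=0,\label{s3}\\
(m-2)\ip{\Theta_TY}Z=-W^\circ(C_T)(Y,Z),\label{s4}\\
\cyc_{X,Y,Z}\big\{W(X,Y)C_TZ+\ip{\Theta(X,Y)}TZ\big\}=0,\label{s5}\\
\textstyle\sum_i(\nabla^V_{e_i}W)(X,Y,e_i,Z)=(m-3)\ip{\Theta(X,Y)}Z.\label{s6}
\end{gather}
If $k\ge2$, then $V$ is tame, and $\Theta(S,T)=0$ for $S\in V_0$.
\end{Lemma}

\begin{proof}
We evaluate \eqref{bianchi} on triples of each type, and take the $\mathfrak{so}(V)$-part and the mixed part of the result. Recall that $W$ is trace-free on $V$ and on $U$ separately.

For $(X,Y,Z)$, the mixed part is \eqref{s5}. The double trace of the $\mathfrak{so}(V)$-part gives $\sum_i\ip{\Theta(e_i,Y)}{e_i}=0$, and its single trace then gives \eqref{s6}.

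For $(T,X,Y)$, the $\mathfrak{so}(V)$-part is \eqref{s3}. Its double trace gives $\mathrm{tr}\,\Theta_T=0$, and its single trace gives \eqref{s4}. The mixed part, applied to $S$, is
\[
W(X,Y)(\nabla_TS)_V=\ip ST\Theta(X,Y)_V-\ip{\Theta(Y,T)}SX-\ip{\Theta(T,X)}SY.
\]
The trace over $X$ gives $\Theta(Y,T)_U=0$. Since $W$ has no nullity in $V$, \eqref{s1} follows, and so $U$ is integrable. The rest of \eqref{s2} follows from the first identity in \eqref{cotton}.

For $(S,T,X)$, the mixed part applied to $Z$ is
\[
W(S,T)(\nabla_XZ)_U=\ip XZ\Theta(S,T)-\ip{\Theta_TX}ZS+\ip{\Theta_SX}ZT.
\]
The trace over $S$ shows that $(k-1)\Theta_T$ is scalar. As it is trace-free, it vanishes. The same equation then gives the last assertion.
\end{proof}

By \eqref{s1},
\begin{equation}\label{bott}
[X,T]_U=\nabla^U_XT+\ip\alpha XT.
\end{equation}
The Gauss and Codazzi equations of $V$ are
\begin{gather}
R^V(X,Y)=W(X,Y)+\hat P_V(X\wedge Y)+\textstyle\sum_sC_{T_s}X\wedge C_{T_s}Y,\label{gauss}\\
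(\nabla^V_XC_T)Y-(\nabla^V_YC_T)X=\phi(X)Y-\phi(Y)X+\ip{[X,Y]}T\alpha,\label{codazzi}
\end{gather}
where $\phi(X)=C_{\nabla^U_XT}-\ip{PX}T\Id$.

Next we lift $V$ to the tractor bundle. Put
\[
N=\{X+\ip\alpha Xy:X\in V\}\cong V,\qquad F=N^\perp.
\]
The bundle $F$ is Lorentzian of rank $k+2$, and $F\cap y^\perp=\R y\oplus U$. Let $D$ denote the connections induced by $\tn$ on $N$ and $F$. On $N\cong V$ we have $D_a=\nabla^V_a+a_V\wedge\alpha$. Also $D_XT\equiv\nabla^U_XT$ modulo $y$, and $D_Xy=-\ip\alpha Xy$.

For $u\in F$ define $C_uX=(\tn_Xu)_N$. This extends the previous notation, and $C_y=\Id$. A section $X$ of $V$ is \emph{projectable} if $[X,T]\in U$ for all sections $T$ of $U$.

\begin{Lemma}\label{tractor}
Let $V$ be tame. Then $\Omega(X,Y)$ acts on $N$ as $W(X,Y)$ and annihilates $F$, while $\Omega(T,X)=0$ and $\Omega(S,T)N=0$. The bundles $N$ and $F$ are parallel along $U$. For projectable $X,Y$, so are $\Omega(X,Y)|_N$ and the map $u\mapsto C_uX$. Moreover, for all sections $X,Y$ of $V$ and $u$ of $F$,
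\begin{equation}\label{tcodazzi}
D_X(C_uY)-D_Y(C_uX)-C_u[X,Y]_V=C_{D_Xu}Y-C_{D_Yu}X.
\end{equation}
\end{Lemma}

\begin{proof}
The statements about $\Omega$ follow from \eqref{omega}, \eqref{s1} and \eqref{s2}. For projectable $X,Y$ the Bianchi identity of $\tn$ reads
\[
\tn_T(\Omega(X,Y))=\Omega([X,Y]_U,T).
\]
Apply this to a section $u$ of $F$ and take the $N$-component. We get $W(X,Y)(\tn_Tu)_N=0$, so $F$ is parallel along $U$. Restricting the identity to $N$ shows that $\Omega(X,Y)|_N$ is parallel. The remaining assertions are the $N$-components of $\Omega(T,X)u=0$ and $\Omega(X,Y)u=0$.
\end{proof}

We now record the algebraic properties of the $C_u$. Call $C\in\mathrm{End}\,V$ \emph{compatible} if $\cyc\,W(X,Y)CZ=0$. For symmetric tensors this condition goes back to Derdzi\'nski and Shen \cite{DS}, and its stability under powers to Mantica and Molinari \cite{MM}. A linear space of compatible endomorphisms containing $\Id$ is \emph{admissible} if $W^\circ(C^j)=0$ for all its elements $C$ and all $j\ge0$. A block with $k\ge2$ is \emph{admissible at $p$} if $\{C_u:u\in F_p\}$ is admissible.

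Let $\K$ be the algebra of endomorphisms of $V_p$ commuting with all $W(X,Y)$. It is isomorphic to $\R$, $\mathbb C$ or $\mathbb H$. Its symmetric elements are scalars, and its skew elements are multiples of complex structures.

\begin{Lemma}\label{algebra}
$(1)$ If $C$ is compatible, then so is every polynomial in $C$, and
\[
W(X,Y,CZ,CZ')=W(CX,CY,Z,Z').
\]

$(2)$ If $\K\ne\R$, the space of all compatible endomorphisms is admissible.

$(3)$ A linear map $\phi:V\to\K$ with $\phi(X)Y=\phi(Y)X$ is zero.
\end{Lemma}

\begin{proof}
(1) The tensor $W(X,Y,CZ,CZ')$ is skew in each pair and satisfies the Bianchi identity. So it has pair symmetry, which is the stated formula. If $C$ is invertible, the formula shows that $C^{-1}$ is compatible. Apply this to $\Id-tC$ and expand in $t$.

(2) Let $J\in\K$ be a complex structure, so that $W(JX,JY)=W(X,Y)$. Summing the compatibility condition over the triples $(e_i,Je_i,Y)$ gives
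\[
\textstyle\sum_iW(e_i,Je_i)CY=2\sum_iW(e_i,JY)Ce_i.
\]
The case $C=\Id$ shows that $\sum_iW(e_i,Je_i)=0$. Hence $W^\circ(C)=0$ for every compatible $C$. Now use (1).

(3) Let $\ip\xi X\Id$ be the symmetric part of $\phi(X)$. A $3$-tensor that is symmetric in its first two arguments and skew in its last two is zero. Hence $\phi(X)=\ip\xi X\Id+X\wedge\xi$. Nonzero elements of $\K$ have rank $m>2$, so $\xi=0$.
\end{proof}

Let $k\ge2$ and fix $p$. Join $p$ to the nearby points $x$ of its $U$-leaf by the radial curves of a chart. Let $u(x)\in F_p$ be the parallel translate of $y(x)$. Since $du_p(T)=T$, the lines $\R u(x)$ fill a neighbourhood of $y(p)$ in the light cone of $F_p$. By Lemma~\ref{tractor}, for projectable $X$ we have:
\begin{equation}\label{transport}
\text{the $\nabla^V$-parallel translate of $X_x$ to $p$ is $C_{u(x)}X_p$.}
\end{equation}

\begin{Lemma}\label{cone}
Let $k\ge2$. Every $C_u$ is compatible, and $W^\circ(C_u^{-1})=0$ for all null $u$ near $y$. If $V$ is not admissible at $p$, then $\K=\R$, the map $u\mapsto C_u$ is injective on $F_p$, and $V$ is the only block.
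\end{Lemma}

\begin{proof}
By Lemma~\ref{tractor} and \eqref{transport}, the tensor $W$ at $x$, evaluated on projectable fields, is $C_{u(x)}^{-1}W_p(X,Y)C_{u(x)}Z$. Its Bianchi identity says that $C_{u(x)}$ is compatible, and the $u(x)$ span $F_p$. Its Ricci contraction gives $W^\circ(C_{u(x)}^{-1})=0$.

Suppose $C_v=0$ for some $v\ne0$. The vectors $u+tv$, with $u$ null and near $y$, contain an open set. So the rational function $W^\circ(C_u^{-1})$ vanishes identically on $F_p$, and its expansion at $y$ shows that $V$ is admissible. If there is a second block $V'$, its lift $N'\subset F$ is parallel along $V$, so $C_v=0$ on $N'$. The case $\K\ne\R$ is Lemma~\ref{algebra}(2).
\end{proof}

\section{The Reduction Theorem}

For a block $V$, let $H$ be the integrable distribution spanned by the iterated brackets of sections of $V$. We call $V$ \emph{bracket generating} if $H=TM$.

\begin{Theorem}[Reduction Theorem]\label{reduction}
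Suppose that every block $V$ satisfies $H\ne TM$ and one of the following conditions:

$(a)$ $k\ge2$ and $V$ is admissible at every point;

$(b)$ $k=1$ and $C_T$ is scalar.

Then near each point of an open dense set, $g$ is conformal to an open part of a model, with $TM_i=H_i$. The hypotheses hold whenever $W$ has at least two blocks.
\end{Theorem}

The proof needs two lemmas. The second is the key step.

\begin{Lemma}\label{closure}
$H^\perp$ is the largest subbundle $U'\subset U$ that is preserved by all $\nabla^U_X$ and satisfies $A_T=0$ for $T\in U'$.
\end{Lemma}

\begin{proof}
By \eqref{bott}, the two conditions say that $U'^\perp$ is stable under brackets with sections of $V$.
\end{proof}

\begin{Lemma}\label{key}
Let $\mathcal S$ be a bundle of symmetric endomorphisms of $V$ containing $\Id$. Assume:

$(1)$ at each point, $\mathcal S$ and all $C_T$ lie in a common admissible space;

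$(2)$ for each section $\sigma$ of $\mathcal S$ there is a smooth $\phi:V\to\mathcal S$ with
\[
(\nabla^V_X\sigma)Y-(\nabla^V_Y\sigma)X=\phi(X)Y-\phi(Y)X.
\]
Then $\mathcal S=\R\,\Id$.
\end{Lemma}

\begin{proof}
Suppose not. Choose an element of $\mathcal S$ with the largest number of distinct eigenvalues, say at the point $p$. Extend it to a section $\sigma$, whose multiplicities are then constant near $p$. Adding $f\sigma'$ with $f(p)=0$ changes $\phi(p)$ by $df\otimes\sigma'$, so we may assume $\phi(p)=0$.

Use an eigenframe of $\sigma$, and divide the indices into classes $I,J,K,\dots$ with eigenvalues $\kappa_I,\kappa_J,\kappa_K,\dots$. Below, $I,J,K$ are distinct classes and
\[
i,i'\in I,\qquad j,j'\in J,\qquad h\in K.
\]
Commas denote covariant derivatives along $V$. At $p$, the tensor $B_{abc}=\sigma_{bc,a}$ is totally symmetric, and
\[
B_{abc}=(\kappa_b-\kappa_c)\ip{\nabla_{e_a}e_b}{e_c}\quad\text{if }\kappa_b\ne\kappa_c.
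\]

\emph{Step 1: traces.} The spectral projections $\pi_I$ are polynomials in $\sigma$. So they are compatible, and $W^\circ(\pi_I)=0$. Apply Lemma~\ref{algebra}(1) to $\sum t_I\pi_I$. It shows that, near $p$,
\begin{equation}\label{classes}
W_{abcd}=0\quad\text{unless $\{a,b\}$ and $\{c,d\}$ have the same pair of classes.}
\end{equation}
By the Bianchi identity, $W_{iji'j'}$ is then symmetric in $i,i'$ and in $j,j'$.

Let $C$ belong to the admissible space at $p$. We claim that
\begin{equation}\label{traces}
\text{the contraction of $W_{iji'j'}$ with $C$ over any two indices vanishes,}
\end{equation}
where each index runs over its own class. For one index in $I$ and one in $J$, this is $W^\circ(C)(e_i,e_j)=W^\circ(C)(e_j,e_i)=0$.

For two indices in $I$, differentiate $W^\circ(f(\sigma+tC))(e_j,e_{j'})=0$ at $t=0$, where $f$ is a polynomial. By \eqref{classes}, only the diagonal parts of the derivative of $f(\sigma+tC)$ contribute. These are $f'(\kappa_I)\pi_IC\pi_I$, one for each class. Since the numbers $f'(\kappa_I)$ are arbitrary, the claim follows.

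\emph{Step 2: the Bianchi identity.} Put
\[
\tau(i,j,h)=\frac1{\kappa_I-\kappa_J}\sum_{i',j'}W_{iji'j'}B_{i'j'h}.
\]
It is skew in its first two arguments. From \eqref{bianchi} we have
\[
\sum_{i'}\big(W_{i'ji'i,h}-W_{i'hi'i,j}+W_{jhi'i,i'}\big)=0.
\]
The Cotton terms drop out because $\Theta(e_j,e_h)_V=W(e_j,e_h)\alpha$ has no $I$-component.

The three differentiated components vanish identically, so their covariant derivatives consist of connection terms. By \eqref{classes} and $W^\circ(\pi_I)=0$, the only terms that survive in the first sum are
\[
-\sum_{i',j'}\ip{\nabla_{e_h}e_{i'}}{e_{j'}}W_{i'jj'i}=\tau(i,j,h).
\]
In the same way the second sum contributes $-\tau(i,h,j)$, and the third is zero. So $\tau$ is symmetric in its last two arguments. Therefore $\tau=0$.

\emph{Step 3: the Ricci identity.} Write $\simeq$ for equality at $p$ after multiplying by $W_{iji'j'}$ and summing over $i,j,i',j'$. Since $\phi(p)=0$, the derivatives of $\phi$ at $p$ take values in $\mathcal S$. So (2) and \eqref{traces} give
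\[
\sigma_{i'j',ji}\simeq\sigma_{jj',i'i}.
\]
Differentiating the identity $\sigma_{jj',a}=\kappa_{J,a}\delta_{jj'}$ gives
\[
\sigma_{jj',i'i}=\kappa_{J,i'i}\,\delta_{jj'}-\sum_{b\notin J}\frac{B_{ijb}B_{i'j'b}+B_{ij'b}B_{i'jb}}{\kappa_J-\kappa_b}.
\]
For $b\in I$ we have $B_{ijb}=\kappa_{I,j}\delta_{ib}$, so these terms sum to a multiple of $\delta_{ii'}$. The terms with $b\notin I\cup J$ are $\simeq0$ by Step 2. Thus $\sigma_{i'j',ji}\simeq0$. Interchanging $I$ and $J$ gives $\sigma_{i'j',ij}\simeq0$.

The difference of these two derivatives is the $(i',j')$ entry of
\[
[R^V(e_i,e_j),\sigma]+\nabla^V_{[e_i,e_j]_U}\sigma.
\]
The last term is $\simeq0$ by \eqref{traces}, applied to the $C_T$. So $R^V_{iji'j'}\simeq0$. By \eqref{gauss} and \eqref{traces}, this says that $\sum W_{iji'j'}^2=0$. Together with \eqref{classes}, it follows that every $W(X,Y)$ preserves the eigenspaces of $\sigma(p)$. This contradicts the irreducibility of $V$.
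\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
If there are two blocks $V,V'$, then $k\ge4$ and $V$ is admissible by Lemma~\ref{cone}. Also $H$ lies in the integrable distribution $V'^\perp$. This proves the last sentence.

Under the hypotheses all blocks are tame; in case (b) this follows from \eqref{s4}. By Lemmas \ref{structure} and \ref{tractor},
\begin{equation}\label{omegasum}
\Omega(a,b)=\textstyle\sum_iW(a_i,b_i)\in\bigoplus_i\mathfrak{so}(N_i).
\end{equation}
Fix a block and omit its index for the moment. The endomorphism $C_T$ is scalar for $T\in H^\perp$. In case (a), this follows from Lemma~\ref{key} applied to $\R\,\Id+\{C_T:T\in H^\perp\}$, whose hypothesis (2) holds by Lemma~\ref{closure} and \eqref{codazzi}.

\emph{Step 1: a parallel subbundle.} Let
\[
\mathcal Z=\{u\in\R y\oplus H^\perp:C_u=0\},
\]
which projects isomorphically onto $H^\perp$. For a section $u$ of $\mathcal Z$ we have $\tn_Xu=D_Xu\in\R y\oplus H^\perp$. So $C_{D_Xu}$ is scalar, and it vanishes by \eqref{tcodazzi}. Thus $\mathcal Z$ is parallel along $V$.

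Let $\mathcal E$ be spanned by the sections of $N$ and their iterated derivatives along $V$. Since $N$ is parallel along $U$ and $\Omega(T,X)=0$, induction on the number of derivatives shows that $\mathcal E$ is parallel in all directions. It is orthogonal to $\mathcal Z$.

Conversely, $\mathcal E^\perp\cap y^\perp$ is parallel along $V$, because $\tn_Xy\in N+\R y$, and $C_u=0$ on it. By Lemma~\ref{closure} its projection to $U$ lies in $H^\perp$. Hence $\mathcal E^\perp\cap y^\perp=\mathcal Z$.

If a section $u$ of $\mathcal Z$ projects to $T\ne0$, then $\ip{\tn_Tu}y=-|T|^2$. So $\mathcal E^\perp\not\subset y^\perp$. It follows that $y\notin\mathcal E$ and $\operatorname{rank}\mathcal E=\operatorname{rank}H+1$.

\emph{Step 2: an Einstein factor.} Since $y\notin\mathcal Z$, we have $\mathcal E\not\subset y^\perp$. So $\mathcal T=\mathcal E\cap y^\perp$ projects isometrically onto $H$. Let $v$ span the orthogonal complement of $\mathcal T$ in $\mathcal E$. Then $\ip vy\ne0$.

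If $\mathcal E$ is nondegenerate, normalize $\ip vv=\epsilon=\pm1$. Otherwise put $\epsilon=0$. In that case $\R v$ is the radical of $\mathcal E$. It is parallel and, by \eqref{omegasum}, flat, so we choose $v$ parallel.

Define the $\mathcal T$-valued form $\vartheta=(\tn y)_{\mathcal T}/\ip vy$, whose kernel is $H^\perp$. Differentiating $\ip\xi y=\ip\xi v=0$ for a section $\xi$ of $\mathcal T$ gives
\[
\tn\xi=\nabla^{\mathcal T}\xi-\ip\xi\vartheta v,\qquad\tn v=\epsilon\vartheta.
\]
Now \eqref{omegasum} yields
\[
d^{\nabla^{\mathcal T}}\vartheta=0,\qquad R^{\mathcal T}(a,b)=\Omega(a,b)|_{\mathcal T}+\epsilon\,\vartheta(a)\wedge\vartheta(b).
\]
By the first equation, $H^\perp$ is integrable, and $\ip\vartheta\vartheta$ descends to a metric on its local leaf space, with Levi-Civita connection $\nabla^{\mathcal T}$. By the second, this metric has Ricci curvature $(\operatorname{rank}H-1)\epsilon$. For the block $V_i$, call this Einstein manifold $(M_i,g_i)$.

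\emph{Step 3: the base.} For $j\ne i$, the bundle $N_j$ is orthogonal to $N_i$ and parallel along $V_i$. So $N_j\perp\mathcal E_i$, and then $\mathcal E_j\perp\mathcal E_i$.

The Lorentzian bundle $\mathcal E_0=(\bigoplus\mathcal T_i)^\perp$, of rank $l+2$, contains $y$ and the $v_i$, and $\ip{v_i}{v_j}=\epsilon_i\delta_{ij}$. Its induced connection $\nabla^0$ satisfies
\[
\tn u=\nabla^0u+\textstyle\sum_i\ip u{v_i}\vartheta_i.
\]
The $v_i$ are $\nabla^0$-parallel, and the $\mathcal E_0$-component of $\Omega u=0$ shows that $\nabla^0$ is flat. In a parallel trivialization, $y$ becomes a map into the light cone of $\R^{l+1,1}$, and
\[
g=\ip{\tn y}{\tn y}=\ip{dy}{dy}+\textstyle\sum_i\ip{v_i}y^2g_i.
\]
The resulting map to $\Sigma\times M_1\times\dots\times M_r$ is a conformal immersion between manifolds of equal dimension. Since $H_i\subset\mathcal T_i+\R y$, it sends $H_i$ to $TM_i$.
\end{proof}

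\section{Algebraic relations between two metrics with one block}

In Sections 6--8, the metrics $g$ and $\bar g$ have the same Weyl tensor, with a single block $V$ and nullity $U$ of rank $k\ge1$. By Lemma~\ref{blocks} we may rescale $\bar g$ so that
\[
\bar g=g\ \text{ on }V,\qquad\bar g(S,T)=\ip{LS}T.
\]
The metrics are conformal exactly when $L=\Id$. Bars denote the objects of $\bar g$. Choose the $T_s$ with $LT_s=L_sT_s$, and write $\sigma_s,A_s$ for $\sigma_{T_s},A_{T_s}$. For skew $A$ put
\[
Q(A)(X,Y)=AX\wedge AY-2\ip{AX}YA.
\]
This is an algebraic curvature tensor with sectional curvatures $3\ip{AX}Y^2$.

\begin{Lemma}\label{pair}
The two metrics have the same $\nabla^V_X$, $\alpha$ and $\nabla^U_X$, and $\nabla^U_XL=0$. Moreover
\begin{gather}
\bar C_T=\sigma_T+A_{LT},\qquad\bar\nabla^V_T-\nabla^V_T=A_{(L-1)T},\label{p1}\\
[A_{(L-1)T},W(X,Y)]+(\hat{\bar\Theta}_T-\hat\Theta_T)(X\wedge Y)=0,\label{p2}\\
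\sum_s(L_s-1)\big\{L_s^{-1}\sigma_sX\wedge\sigma_sY-Q(A_s)(X,Y)\big\}=(\hat{\bar P}_V-\hat P_V)(X\wedge Y).\label{p3}
\end{gather}
\end{Lemma}

\begin{proof}
By the Koszul formula, $\nabla^V_X$ and $\sigma_T$ depend only on $U$ and $g|_V$. By \eqref{s6} and \eqref{s1} the same holds for $\alpha$, and by \eqref{bott} for $\nabla^U_X$. This connection preserves both metrics, so it preserves $L$.

Formula \eqref{p1} follows from $\ip{[X,Y]}T=-2\ip{A_TX}Y$ and $\nabla^V_TX=[T,X]_V+C_TX$. Subtracting the two equations \eqref{s3} gives \eqref{p2}. By \eqref{p1},
\begin{equation}\label{p4}
\bar R^V(X,Y)-R^V(X,Y)=2\textstyle\sum_s(L_s-1)\ip{A_sX}YA_s.
\end{equation}
Subtract the two equations \eqref{gauss}, using the $\bar g$-orthonormal frame $L_s^{-1/2}T_s$. The result is \eqref{p3}.
\end{proof}

\section{Pairs with nullity at least two: rigidity}

Here $k\ge2$, so $V$ is tame for both metrics. By \eqref{p2},
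\begin{equation}\label{inK}
A_{(L-1)T}\in\K\quad\text{for all }T\in U.
\end{equation}

\begin{Proposition}\label{nonadm}
If $V$ is not admissible for $g$ at any point, then $L=\Id$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{cone}, $\K=\R$. So $A_{(L-1)T}=0$ and $\bar\nabla^V=\nabla^V$. Fix $p$. By \eqref{transport}, $C_{u(x)}=\bar C_{\bar u(x)}$ along the leaf through $p$.

The map $u\mapsto C_u$ is injective, and $F_p$ and $\bar F_p$ have the same dimension. So a linear isomorphism $F_p\to\bar F_p$ sends $u(x)$ to $\bar u(x)$. It maps an open part of one light cone into the other, hence is a similarity. As $du_p(T)=T=d\bar u_p(T)$, we conclude that $L$ is scalar.

Suppose $L\ne\Id$ near $p$. Then $A=0$ there, so $C_v$ is symmetric for $v\in F\cap y^\perp$. Transport this to $p$. For fixed $X,Y$, the skew form
\[
\rho(u,v)=\ip{C_uX}{C_vY}-\ip{C_vX}{C_uY}
\]
then vanishes whenever $u$ is null and near $y$, and $v\perp u$. All these $u$ are therefore eigenvectors of the skew endomorphism representing $\rho$. That endomorphism must be scalar, hence zero.

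Thus the $C_u$, $u\in F_p$, are symmetric and commute. Write $C_u=\sum_I\kappa_I(u)\pi_I$ with orthogonal projections $\pi_I$ and distinct linear forms $\kappa_I$. Since $\kappa_I(y)=1$, no two of these forms are proportional. By Lemma~\ref{cone}, the polynomial
\[
\sum_IW^\circ(\pi_I)\prod_{J\ne I}\kappa_J(u)
\]
is divisible by $\ip uu$. The hyperplane $\kappa_I=0$ has dimension at least three, so it contains a spacelike plane. On it, therefore, $\ip uu$ does not divide a nonzero product of real linear forms. Hence $W^\circ(\pi_I)=0$ for all $I$, and $V$ is admissible at $p$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{generating}
If $V$ is bracket generating, then $L=\Id$.
\end{Proposition}

\begin{proof}
Non-admissibility is an open condition. So by Proposition~\ref{nonadm} we may assume that $V$ is admissible for $g$ everywhere. Suppose that $U_1=(L-1)U$ is nonzero. It is preserved by $\nabla^U_X$.

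\emph{Step 1: $\sigma_T$ is scalar for $T\in U_1$.} Let $\mathcal S=\R\,\Id+\{\sigma_T:T\in U_1\}$. By \eqref{p1},
\[
\sigma_{(L-1)T}=C_{LT}-\bar C_T.
\]
Subtract \eqref{codazzi} for $\bar C_T$ from \eqref{codazzi} for $C_{LT}$. The terms with $\alpha$ cancel, and we obtain hypothesis (2) of Lemma~\ref{key}. Where $\K=\R$ we have $\bar C_T=C_T$, so hypothesis (1) holds. Where $\K\ne\R$ it holds by Lemma~\ref{algebra}(2). Hence $\mathcal S=\R\,\Id$.

\emph{Step 2: $T\mapsto A_T$ is injective on $U_1$.} Let $T$ be a section of the kernel, so that $C_T$ is scalar. By \eqref{codazzi}, \eqref{inK} and Lemma~\ref{algebra}(3), $A_{\nabla^U_XT}=0$. By Lemma~\ref{closure}, the kernel lies in $H^\perp=0$.

\emph{Step 3: reduction to $m=4$.} The tensor $\delta=\sum_s(L_s-1)A_s\otimes A_s$ has rank $\dim U_1>0$. Write $\delta=\sum_a\delta_aJ_a\otimes J_a$, where the $\delta_a$ are nonzero and the $J_a\in\K$ are anticommuting complex structures. There are at most three terms.

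By \eqref{p3} and Step 1, $\sum\delta_aQ(J_a)$ has zero Weyl part. Its Ricci contraction is scalar, so its sectional curvature $3\sum\delta_a\ip{J_aX}Y^2$ is constant. The value at $Y=J_1X$ is nonzero, so the $J_aX$ span $X^\perp$. Hence $m=4$, $\K\cong\mathbb H$ and $\dim U_1=3$.

\emph{Step 4: the quaternionic case.} Now $\K=\R\oplus\Lambda^+$, where $\Lambda^+$ is one of the two simple summands of $\mathfrak{so}(V)$. So $\K$ is preserved by $D$. For a section $q$ of $\K$, let $u_q$ be the section of $\R y\oplus U_1$ with $C_{u_q}=q$.

Compare \eqref{tcodazzi} for $u_q$ and for $y$, and use Lemma~\ref{algebra}(3). This gives the first formula below, and Lemma~\ref{tractor} gives the second:
\[
C_{D_Xu_q}=D_Xq-\ip\alpha Xq,\qquad C_{D_Tu_q}=D_Tq+qC_T.
\]
Let $R^N,R^F$ be the curvatures of $D$, and let $w\in\Lambda^2V$. Since $D_X$ preserves $\R y\oplus U_1$, the two formulas imply
\begin{equation}\label{quat}
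C_{R^F(w)u_q}=[R^N(w),q]+q\,b_w,
\end{equation}
where $b_w\in\mathrm{End}\,V$ does not depend on $q$.

On the other hand, the $F$-component of $\Omega(X,Y)u=0$ is
\[
\ip{R^F(X,Y)u}v=\ip{C_uY}{C_vX}-\ip{C_uX}{C_vY}.
\]
So the left side of \eqref{quat} is $-CC^*(qw)$, where $C^*$ is the adjoint of $C:F\to\mathrm{End}\,V$ for the trace inner product. Let $\eta$ be the compression of $CC^*$ to $\K$, a symmetric operator. Let $w\in\Lambda^+$, and let $\tau_w$ be the $\Lambda^+$-part of $R^N(w)$. Projecting \eqref{quat} to $\K$ gives
\[
\eta(qw)=-\tau_wq+q\,b'_w,\qquad b'_w\in\K.
\]
As an operator on $q$, the right side has scalar symmetric part. The symmetric part of the left side is half the commutator of $\eta$ with right multiplication by $w$. It is trace-free, so it vanishes. Thus $\eta$ commutes with all right multiplications and, being symmetric, is scalar. Then left multiplication by $\tau_w$ is a right multiplication, so $\tau_w=0$.

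The same argument for $\bar g$ gives $\bar\tau_w=0$. On $N\cong V$ we have $\bar D-D=\bar\nabla^V-\nabla^V$, so $\bar R^N-R^N$ is given by the right side of \eqref{p4}. Hence $\delta=0$, a contradiction.
\end{proof}

\section{Pairs with nullity one}

When $k=1$ the block need not be tame, and we argue directly.

\begin{Proposition}\label{one}
Let $k=1$. On the set where $L\ne1$, the endomorphisms $C_T$ and $\bar C_T$ are equal and scalar.
\end{Proposition}

\begin{proof}
Let $T$ be a $g$-unit section of $U$, and write $C_T=\sigma+A$ and $d=m-2$. We have $X(L)=0$. We may multiply both metrics by the same positive function without changing $L$. We first derive four relations.

By \eqref{p3}, there is a symmetric $\Pi$, with $\bar P_V-P_V=(1-L^{-1})\Pi$, such that
\begin{equation}\label{o1}
\sigma X\wedge\sigma Y-L\,Q(A)(X,Y)=\hat\Pi(X\wedge Y).
\end{equation}
Let a dot denote the derivative along $T$, defined on $V$ by $\dot X=[T,X]_V$. Then $\nabla^V_T\sigma=\dot\sigma+[A,\sigma]$. Since $W(X,T)=0$, computing $R(X,T)T$ gives
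\begin{equation}\label{jacobi}
\mathrm{sym}\,\nabla^V\alpha-\alpha\otimes\alpha-\big(\dot\sigma+[A,\sigma]+\sigma^2+A^2\big)=P_V+\ip{PT}T\Id.
\end{equation}
For $\bar g$, replace $T,\sigma,A$ by $L^{-1/2}T$, $L^{-1/2}\sigma$, $L^{1/2}A$. Subtraction gives
\begin{equation}\label{o2}
\dot\sigma+\sigma^2-LA^2=\Pi+\mu\sigma+\nu\Id,\qquad\mu=-\frac{\dot L}{2L(L-1)},
\end{equation}
for some function $\nu$.

Let $\Theta'$ be the skew part of $\Theta_T$. By \eqref{s4}, $\bar\Theta_T-\Theta_T=(L-1)\Theta'$. So \eqref{p2} and its transpose give, as operators on $\Lambda^2V$,
\begin{equation}\label{o3}
\hat AW=W\hat A=-\hat\Theta'.
\end{equation}
Finally, in \eqref{s5} for $\bar g$, the terms with $A$ and $\Theta$ are multiplied by $L$, and the term with $\sigma$ is unchanged. Hence
\begin{equation}\label{o4}
\sigma\text{ is compatible.}
\end{equation}

\textbf{Case I: $A\ne0$ on an open set.} Then $V$ is bracket generating, so $L$ is constant and $\mu=0$. We compute the derivative of $|A|$ along $T$ in two incompatible ways.

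Take an eigenframe of $\sigma$, with eigenvalues $\sigma_i$, and put $A_{ij}=\ip{Ae_i}{e_j}$. For distinct $i,j,h,l$, the components $(ijhl)$ and $(ijih)$ of \eqref{o1} give
\[
A_{ij}A_{hl}=A_{ih}A_{lj}=A_{il}A_{jh},\qquad A_{ij}A_{ih}=A_{lj}A_{lh}.
\]
Hence $(A_{ij}A_{ih})^2=-(A_{ij}A_{hl})^2$, and both products vanish. So we may assume that $Ae_1=\omega e_2$ and $Ae_2=-\omega e_1$, with $\omega\ne0$, and that $Ae_h=0$ for $h\ge3$.

Now $\Pi$ is diagonal, with $\Pi_i+\Pi_j=\sigma_i\sigma_j$ for $i\ne j$, except that $\Pi_1+\Pi_2=\sigma_1\sigma_2-3L\omega^2$. For distinct $h,l\ge3$ it follows that
\[
(\sigma_1-\sigma_h)(\sigma_2-\sigma_l)=3L\omega^2,\qquad(\sigma_1-\sigma_2)(\sigma_h-\sigma_l)=0.
\]
Rescale the metrics so that $\sum_{h\ge3}\sigma_h=0$, and put $s=\sigma_1+\sigma_2$. There are two possibilities.

(i) $\sigma_h=0$ for all $h\ge3$, and $\sigma_1\sigma_2=3L\omega^2$. Then $\Pi=0$. Equation \eqref{o2} gives $\nu=0$ and $\dot\sigma_i=-\sigma_i^2-L\omega^2$ for $i=1,2$.

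(ii) $m=4$, $\sigma=\mathrm{diag}(a,a,b,-b)$, and $a^2-b^2=3L\omega^2$. Then $\Pi_1=\Pi_2=b^2/2$ and $\Pi_3,\Pi_4=\pm ab-b^2/2$. Equation \eqref{o2} gives $\nu=3b^2/2$, $\dot b=ab$ and $\dot a=2b^2-a^2-L\omega^2$.

In both cases $s\ne0$, and the derivative of $3L\omega^2$ is $-4L\omega^2s$. So
\begin{equation}\label{rate1}
\dot\omega=-\tfrac23s\omega.
\end{equation}

For the second computation, \eqref{s4} gives $\Theta'=-(\omega/d)W(e_1,e_2)$. By \eqref{o3}, $\Theta'$ commutes with $e_1\wedge e_2$ and with all $e_h\wedge e_l$, $h,l\ge3$. So $W(e_1,e_2)$ is a multiple of $e_1\wedge e_2$, plus a multiple of $e_3\wedge e_4$ if $m=4$. In the latter case \eqref{o4} and Lemma~\ref{algebra}(1), applied to $\Id+t\sigma$, give $sW_{1234}=0$. Thus in all cases
\[
W(e_1,e_2)=w\,e_1\wedge e_2,\qquad\Theta'=(w/d)A.
\]
By \eqref{o3}, $W(e_i,e_h)=-(w/d)\,e_i\wedge e_h$ for $i\le2<h$. Since $e_1$ is not in the nullity, $w\ne0$. Equation \eqref{s4} now gives
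\[
\Theta_Te_1=\frac wd(\omega e_2-\sigma_2e_1),\qquad\Theta_Te_2=-\frac wd(\omega e_1+\sigma_1e_2).
\]
The $(1212)$ component of \eqref{s3} is therefore $\dot w=-(1-1/d)sw$.

Consider the $2$-form $\gamma=\ip{\Theta(\cdot,\cdot)}T$. By \eqref{s2}, $\gamma(T,\cdot)=0$ and $\gamma_{12}=-2\omega w/d$. The $T$-component of the second identity in \eqref{cotton} gives
\[
\dot\gamma_{12}+s\gamma_{12}=d\gamma(T,e_1,e_2)=\ip{\Theta_Te_1}{C_Te_2}-\ip{\Theta_Te_2}{C_Te_1}=-s\gamma_{12}.
\]
Hence $\dot\omega=-(1+1/d)s\omega$, which contradicts \eqref{rate1}.

\textbf{Case II: $A=0$ and $\sigma$ is not scalar, on an open set.} Write $V=\ker dt$, and rescale so that $T=\nabla t$. Then $\alpha=0$, and $L$ and $\mu$ depend only on $t$.

By \eqref{o1}, $(\sigma_i-\sigma_h)(\sigma_j-\sigma_l)=0$ for distinct indices. So, for a unit field $e$ and a function $s\ne0$,
\[
\sigma=\psi\Id+s\,e\otimes e,\qquad\Pi=\tfrac12\psi^2\Id+\psi s\,e\otimes e.
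\]
The derivative of the projection $e\otimes e$ interchanges $\R e$ and $G=e^\perp\cap V$. By \eqref{o2} it vanishes, so the flow of $T$ preserves $\R e$ and $G$. The same equation gives
\begin{equation}\label{sdot}
\dot s=s(\mu-\psi-s).
\end{equation}
By \eqref{jacobi}, $P_V$ is a combination of $\Id$ and $e\otimes e$.

Define a trace-free symmetric endomorphism $B$ of $G$ by $BX=W(X,e)e$. By \eqref{o4}, $W(X,Y)e=0$ for $X,Y\in G$. Since $e$ is not in the nullity, $B\ne0$. Equations \eqref{s4} and \eqref{s3} give
\begin{equation}\label{Bdot}
\Theta_T=-\frac sdB,\qquad\dot B=-\Big(2\psi+\frac{d-1}d\,s\Big)B.
\end{equation}

Put $\beta=(PT)_V$. The Codazzi equation \eqref{codazzi} reads
\[
(\nabla^V_X\sigma)Y-(\nabla^V_Y\sigma)X=\ip\beta YX-\ip\beta XY.
\]
It shows that $G$ is integrable and that $X\mapsto\nabla^V_Xe$ is scalar on $G$. With primes denoting operations on the leaves of $G$, it also gives
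\[
\beta_G=-\nabla'\psi,\qquad\zeta:=\nabla^V_ee=\nabla'\log|s|.
\]
Write $\equiv$ for equality of endomorphisms of $G$ modulo scalars. Computing $R^V(X,e)e$ and using \eqref{gauss}, we get $B\equiv\nabla'\zeta-\zeta\otimes\zeta$. The definition of $\Theta$ gives
\[
\Theta_T=\nabla^V_TP_V-\nabla^V\beta-\ip{PT}T\sigma+P_V\sigma,
\]
whose compression to $G$ is $\equiv\mathrm{Hess}'\psi$. Therefore
\begin{equation}\label{hessians}
\mathrm{Hess}'s\equiv s(B+2\zeta\otimes\zeta),\qquad\mathrm{Hess}'\psi\equiv-\frac sdB.
\end{equation}

Since $\alpha=0$, equation \eqref{s6} with $Y=Z=e$ gives $\mathrm{div}'B=0$. The metric $g'$ of the leaves of $G$, which have dimension $d+1$, evolves by $\dot g'=2\psi g'$. Differentiating $\mathrm{div}'B=0$ along $T$ and using \eqref{Bdot}, we find
\begin{equation}\label{kernel}
0=\mathrm{div}'\dot B+(d+1)B\nabla'\psi=(d-1)B\nabla'(\psi-s/d).
\end{equation}
Take the divergence of \eqref{kernel} and use \eqref{hessians}. The result is
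\begin{equation}\label{last}
|B|^2+\ip{B\zeta}\zeta=0.
\end{equation}
By \eqref{Bdot}, the logarithmic derivative of $|B|^2$ along $T$ is
\[
-4\psi-2(1-1/d)s.
\]
By \eqref{sdot}, the $1$-form dual to $\zeta$ has derivative $-d'\psi-d'$ applied to $s$, that is, $-d'(\psi+s)$. By \eqref{kernel}, $B\nabla'(\psi+s)=(1+1/d)sB\zeta$. So the logarithmic derivative of $\ip{B\zeta}\zeta$ is
\[
-4\psi-(1-1/d)s-2(1+1/d)s.
\]
The two rates differ by $(1+3/d)s\ne0$, which contradicts \eqref{last}.

Both cases are impossible. Hence $A=0$ and $\sigma$ is scalar, and $\bar C_T=C_T$ by \eqref{p1}.
\end{proof}

Combining Lemma~\ref{blocks} with Propositions \ref{generating} and \ref{one}, we obtain the following for every $k\ge0$.

\begin{Corollary}\label{rigid}
A metric whose Weyl tensor has a single, bracket generating block is Weyl rigid.
\end{Corollary}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main2}]
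The converse is Proposition~\ref{converse}. Where $W$ vanishes on an open set, both metrics are conformally flat, and (2) holds with $r=0$. Elsewhere, on an open dense set, Lemma~\ref{blocks} and Propositions \ref{nonadm}, \ref{generating} and \ref{one} leave two possibilities. Either the metrics are conformal, or both satisfy the hypotheses of Theorem~\ref{reduction}. Assume the latter.

We then have model coordinates $(y,x_1,\dots,x_r)$ for $g$ and $(\bar y,\bar x_1,\dots,\bar x_r)$ for $\bar g$. The distribution $H_i$ depends only on $W$, and is tangent to the $i$-th factor in both. Hence
\[
\bar y=\varphi(y),\qquad\bar x_i=\varphi_i(y,x_i).
\]
By Proposition~\ref{modelweyl}, the map $\varphi_i(y,\cdot):M_i\to\bar M_i$ preserves the Weyl tensors. These have a single block, which is bracket generating. So the map is conformal by Corollary~\ref{rigid}.

Both metrics are Einstein, so their Cotton tensors vanish. By the transformation law of the Cotton tensor, the gradient of the conformal factor lies in the nullity of $W_i$. The factor is thus constant along the block, hence constant on $M_i$. So $\varphi_i(y,\cdot)$ is a homothety. It follows that $\bar\epsilon_i=\epsilon_i$, and that the map is an isometry if $\epsilon_i\ne0$.

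Use one value of $y$ to identify $\bar M_i$ with $M_i$, so that $\bar g_i$ is a constant multiple of $g_i$. Orthogonal null vectors are proportional. So after a Lorentz transformation, $\bar v_i=v_i$ if $\epsilon_i\ne0$, and $\bar v_i\in\R v_i$ if $\epsilon_i=0$. The coordinate change preserves the nullity of $W$, which contains $T\Sigma$. Hence it is a fibred map, and $\bar g$ is conformal to \eqref{partner}.

It remains to consider a model that is not exceptional. Then $l=0$, and $r\ge2$ since $H_1\ne TM$. In $\R^{1,1}$ this forces $r=2$, $\{\epsilon_1,\epsilon_2\}=\{1,-1\}$ and $\ip{v_1}y^2=\ip{v_2}y^2$. Both metrics are then conformal to $g_1+g_2$, and (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $g$ is deformable, then by Theorem~\ref{main2} and continuity some open set is conformal to part of an exceptional model. If $r=0$, it is locally conformal to $\R\times\R^{n-1}$.

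If $r\ge1$, normalize $\ip{v_1}y=1$. Then \eqref{model} is a product $g_1+g'$ with both factors of positive dimension. The mixed components of $R$ and $W$ vanish. So $P$ is a constant multiple of the identity on each factor, and both factors are Einstein.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\mathrm{Ric}=(n-1)\kappa g$, and suppose that $g$ is deformable and does not have constant curvature. Einstein metrics are real analytic \cite{DK}, so $W\ne0$ on a dense set. By the proof of Theorem~\ref{main2}, Theorem~\ref{reduction} applies on some open set and gives an exceptional model with $r\ge1$. We use the notation of its proof.

The section $\mathbf I=z-\frac\kappa2y$ is parallel, with $\ip{\mathbf I}y=1$ and $\ip{\mathbf I}{\mathbf I}=-\kappa$. It is annihilated by $\Omega$, so it is orthogonal to all $N_i$, and hence to all $\mathcal E_i$. Thus it is a constant vector of $\R^{l+1,1}$ orthogonal to the $v_i$.

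By analyticity, the local and global holonomy algebras of $\tn$ agree \cite[Ch.~II, \S10]{KN}. So the $\mathcal E_i$ extend to the universal cover. By \eqref{omegasum}, $\sum_{i\ge1}\mathcal E_i$ is spanned by the images of the elements of the holonomy algebra. Hence it extends to a parallel subbundle $\mathcal H$ over $M$ itself.

\textbf{Case 1: $\kappa>0$.} The bundle $\mathbf I^\perp$, with its connection, is the tangent bundle of the metric cone along $M$ (see \cite{Ar}). It contains $\mathcal E_1$ as a proper parallel subbundle over the universal cover, which is compact. By Gallot's theorem \cite{Ga}, a cone with reducible holonomy over a complete manifold is flat. So $g$ has constant curvature, a contradiction.

\textbf{Case 2: $\kappa\le0$ and some $\epsilon_i=0$.} If $\kappa=0$, the orthogonal null vectors $v_i$ and $\mathbf I$ are proportional. So $\ip{v_i}y$ is constant, and $g$ is Ricci-flat and locally reducible.

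Let $\kappa<0$. The radical of $\mathcal H$ is a parallel null line bundle over $M$, orthogonal to $\mathbf I$. It is flat by \eqref{omegasum} and analyticity. For a local parallel section $v\ne0$ of it, $f=\ip vy$ has no zeros, since otherwise $v$ would be proportional to $y$. We have $\mathrm{Hess}\,f=-\kappa fg$ and $|\nabla f|^2=-\kappa f^2$. So the globally defined field $\nabla\log|f|$ has divergence $-(n-1)\kappa>0$. This is impossible on a compact manifold.

\textbf{Case 3: $\kappa\le0$ and all $\epsilon_i\ne0$.} Here $l\ge1$. By irreducibility of $N_i$, a nondegenerate parallel subbundle either contains $\mathcal E_i$ or is orthogonal to it. So the sum of the $\mathcal E_i$ with $\epsilon_i=1$ is the largest positive definite parallel subbundle of $\mathcal H$, and is defined over $M$. Let $\mathcal P$ be this sum if it is nonzero, and let $\mathcal P=\mathcal H=\mathcal E_1$ otherwise.

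Put $f=\ip{y_{\mathcal P}}{y_{\mathcal P}}$. Along a unit speed geodesic, $y''=-\kappa y-\mathbf I$. Hence $y_{\mathcal P}''=-\kappa y_{\mathcal P}$ and $f'''=-4\kappa f'$. Since $f$ is bounded and $\kappa\le0$, it is constant. So the nonzero quadratic form
\[
\sum_{\mathcal E_i\subset\mathcal P}\epsilon_i\ip{v_i}y^2-f\ip{\mathbf I}y^2
\]
vanishes on an open part of the light cone, and is a multiple of $\ip yy$. Therefore $\mathbf I$ and these $v_i$ span $\R^{l+1,1}$. But their span is positive semidefinite for the first choice of $\mathcal P$, and has dimension $2<l+2$ for the second. This contradiction completes the proof.
\end{proof}

\end{document}
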